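\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\G}{{\rm G}}
\newcommand{\tG}{\widetilde{\rm G}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Horospheres and the symplectic double\\ for local systems on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}\begin{footnotesize}
Let $\bS$ be an oriented surface with boundary and marked points, and $\G$ a split
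semi-simple adjoint group. Fock and Goncharov defined a moduli space of framed local
systems on the double of $\bS$. They proved that it dominates the cluster symplectic
double of the space $\cX_{\G,\bS}$.

We give a short proof by folding the double onto $\bS$. It shows in addition that the
map is birational for every $\G$, as they conjectured. For $PGL_m$ this is a theorem
of Allegretti.
\end{footnotesize}\end{abstract}

\section{Introduction}

\paragraph{Local systems on the double of a surface.}
Let $\G$ be a split semi-simple adjoint group over $\Q$, and $\tG$ its simply-connected
cover. The moduli space $\cX_{\G,\bS}$ of framed $\G$-local systems on a decorated
surface $\bS$ is a cluster Poisson variety \cite{FG1,Le,GS}. An ideal triangulation,
with some auxiliary choices, gives coordinates $X_j$, $j\in J$, on it. We call these
data a {\it chart}. Like any cluster Poisson variety, $\cX_{\G,\bS}$ has a cluster
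symplectic double \cite{FG2}, denoted by ${\rm D}_{\G,\bS}$.

Fock and Goncharov \cite{FG3} introduced a moduli space $\cD^*_{\G,\bS}$ of twisted framed
$\tG$-local systems on the double of $\bS$. It projects to $\cX_{\G,\bS}$, and so inherits
the functions $X_j$. It also carries functions $B_j$, $j\in J$, which compare the two
halves of the double.

\begin{theorem}\label{MT}
Let $\bS$ be a decorated surface which admits an ideal triangulation.
\begin{enumerate}
\item Fix a chart. For generic $(x,b)\in\cX_{\G,\bS}\times(\C^*)^J$ there is exactly one
point of $\cD^*_{\G,\bS}$ over $x$ at which $B_j=b_j$ for all $j\in J$.
\item The functions $(X_j,B_j)$ of any two charts differ by a cluster transformation of
the symplectic double.
\end{enumerate}
So these functions define a birational isomorphism, independent of the chart and
equivariant under the mapping class group:
\begin{equation}\label{map}
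\cD^*_{\G,\bS}\stackrel{\sim}{\dashrightarrow}{\rm D}_{\G,\bS}.
\end{equation}
\end{theorem}

The space $\cD^*_{\G,\bS}$ can be reducible, see Section \ref{S2.2}. Claim 1 singles out one
component, and (\ref{map}) refers to that component. The existence and dominance of
(\ref{map}) form the main theorem of \cite{FG3}, Theorem 4.4. Its birationality is
Conjecture 4.5 there.

\paragraph{The proofs in \cite{FG3} and \cite{A}.}
Fock and Goncharov restrict a local system to both halves of the double. They describe
the image and the fibers of this restriction by a cutting and gluing theorem
\cite[Theorem 2.7]{FG3}, modelled on \cite[Section 7]{FG1}. Then they compare torus actions
on the fibers and count dimensions. This shows that (\ref{map}) is generically finite.

Allegretti \cite{A} proved birationality for $PGL_m$. He works with pairs of twisted local
systems with gluing data. Their relation to $\cD^*_{\G,\bS}$, for surfaces without marked
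points, is \cite[Theorem 2.4]{FG3}, which again rests on the cutting and gluing theorem.
He recovers one half from the $X_j$, and then the other from the $B_j$. For this he lifts
the monodromy to $SL_m$, splits a central extension of $\pi_1(\bS)$, passes to the universal
cover, and checks afterwards that the choices do not matter. This is the closest earlier
work. We keep his order of reconstruction and his condition on boundary edges.

Goncharov and Shen \cite[Section 12]{GS} relate the cluster double of their space
${\mathcal P}_{\G,\bS}$ to local systems on the doubled surface. That result is not used here.

\paragraph{Folding the double.}
Let $\cA$ be the decorated flag variety of $\tG$, $\cB$ the flag variety, $H$ the Cartan
group, and $Z$ the center. We regard the two halves as a single local system on $\bS$,
with the following structure group and space of boundary data:
\begin{equation}\label{GY}
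\bG:=(\tG\times\tG)/Z,\qquad \cY:=(\cA\times\cA)/H.
\end{equation}
Both quotients are by diagonal actions. A point $[a,a^o]$ of $\cY$ can be viewed as the
subset $\{g\in\tG \mid ga=a^o\}$, a {\it horosphere} in the sense of Gelfand and Graev
\cite{GG}. The proof consists of three observations.
\begin{itemize}
\item The twisting and the finite quotient in the definition of $\cD^*_{\G,\bS}$ both
disappear when we pass to $\bG$.
\item The map which glues the two halves can be forgotten. It is recovered as the fixed
point of a monodromy on a horosphere, or as the common point of two horospheres.
\item The fiber of $\cY\to\cB$ is $\cA$, and the kernel of $\bG\to\G$ is $\tG$. So over a
fixed point of $\cX_{\G,\bS}$ the $B_j$ are rescaled $A$-coordinates on each triangle, and
the triangles can be glued in only one way.
\end{itemize}
The argument is the same for all $\G$, and allows marked points. It needs no fibration
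theorem, dimension count or universal cover. Its inputs are the Bruhat decomposition and
the cluster coordinates which are needed to state the theorem. No result of \cite{FG3} or
\cite{A} is assumed.

Folding is a familiar device in boundary field theory. For its relatives in the Poisson
geometry of moduli spaces see \cite{Al}. The calculation proving Claim 2 is the one made
for $SL_2$ in \cite{FG3}.

\paragraph{Organization of the paper.}
Section \ref{S2} defines the moduli spaces and folds the double. Section \ref{S3} introduces
the coordinates and proves Theorem \ref{MT}. The Appendix recalls the cluster symplectic
double. We work over $\C$, which is enough to test whether a map defined over $\Q$ is
birational.

\section{The moduli spaces and the folding map}\label{S2}

\subsection{The moduli space $\cX_{\G,\bS}$}\label{S2.1}

\paragraph{Decorated flags.}
Fix a Borel subgroup $HU$ of $\tG$, with unipotent radical $U$. The torus $H$ acts on
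$\cA=\tG/U$ from the right, and $\cB=\cA/H$. Let $\overline w_0\in\tG$ be the standard lift
of the longest element $w_0$ of the Weyl group. By the Bruhat decomposition, a generic pair
$(a_1,a_2)\in\cA^2$ is moved to the form $(hU,\overline w_0U)$, $h\in H$, by a unique element
of $\tG$. Write $h=h(a_1,a_2)$. Thus
\begin{equation}\label{Br}
\begin{array}{c}
\mbox{\it two generic pairs differ by an element of $\tG$ if and only if}\\
\mbox{\it they have the same $h$, and then this element is unique.}
\end{array}
\end{equation}
For $\eta_1,\eta_2\in H$ one has $h(a_1\eta_1,a_2\eta_2)=\eta_1w_0(\eta_2)^{-1}h(a_1,a_2)$.

Let $2\rho^\vee$ be the sum of the positive coroots. Put $\tau:=(2\rho^\vee)(\sqrt{-1})\in H$
and $s:=\tau^2$. Then $s$ is central, $s^2=1$, and $w_0(\tau)=\tau^{-1}$. Hence
\begin{equation}\label{tau}
h(a_1\tau,a_2\tau^{-1})=h(a_1,a_2).
\end{equation}

\paragraph{Decorated surfaces.}
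Our surface $\bS$ is compact, connected and oriented. Its boundary is non-empty and carries
a finite, possibly empty, set of marked points. A {\it hole} is a boundary circle without
marked points. A {\it vertex} is a hole or a marked point. An ideal triangulation is a
triangulation with these vertices of the surface in which the holes are shrunk to points.

To a vertex $v$ we assign a curve $c_v\subset\bS$. For a hole it is the hole itself. For a
marked point it is a small half-circle around $v$.

\paragraph{Gluing from triangles.}
Let a group $K$ act on a set $Y$. A {\it $(K,Y)$-system} on $\bS$ is a $K$-local system with
a flat section of the associated $Y$-bundle over each $c_v$. The space $\cX_{\G,\bS}$
parametrises $(\G,\cB)$-systems.

Fix an ideal triangulation, and trivialise the local system on each triangle. A
$(K,Y)$-system is then described by:
\begin{itemize}
\item a triple $y^t\in Y^3$ for each triangle $t$;
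\item an element $g_E\in K$ for each internal edge $E$, taking the pair at the ends of $E$
seen from one side to the pair seen from the other.
\end{itemize}
These data are considered modulo the action of one copy of $K$ for each triangle.

For $(\G,\cB)$, the data in which all these triples are pairwise generic form an irreducible
variety. Indeed, the triples are chosen independently, and then each $g_E$ runs over a coset
of a maximal torus. A {\it generic point} of $\cX_{\G,\bS}$ means one given by generic data of
this kind.

The monodromy around a hole $v$ preserves a flag, so it has a Cartan part $\mu_v\in H/Z$.
Call $\mu_v$ {\it regular} if $\alpha(\mu_v)\ne1$ for every root $\alpha$.

\begin{lemma}\label{reg}
At a generic point of $\cX_{\G,\bS}$ all $\mu_v$ are regular.
\end{lemma}

\begin{proof}
Take an edge $E$ ending at $v$. It is internal. Multiply $g_E$ by the element
$\rho^\vee(\lambda)$ of the torus which fixes the two flags at its ends. This multiplies
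$\mu_v$ by $\rho^\vee(\lambda)^{\pm n}$, where $n\in\{1,2\}$ is the number of ends of $E$ at
$v$. (For $n=2$ the two factors are equal: at the second end $c_v$ crosses $E$ in the
opposite direction, and the flag is the opposite one.) Since
$\langle\alpha,\rho^\vee\rangle\neq0$, the function $\alpha(\mu_v)$ is not constant.
\end{proof}

\subsection{The moduli space $\cD^*_{\G,\bS}$}\label{S2.2}

Glue $\bS$ to its mirror image along the boundary, and remove the marked points. The result
is the {\it double} $\bS_\cD$. It has a reflection $\sigma$, whose fixed set $\gamma$ consists
of the holes and the boundary edges of $\bS$. We orient $\gamma$ as the boundary of $\bS$.

A {\it twisted local system} on a surface is a $\tG$-local system on the bundle of non-zero
tangent vectors whose monodromy around a fiber is $s$. We lift the closed curve
$\widehat c_v:=c_v\cup\sigma(c_v)$ to this bundle. A hole is lifted by its positive tangent
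vectors. A circle around a puncture is lifted by the vectors pointing away from the
puncture, which is homotopic to the tangent lift. Both lifts are $\sigma$-invariant.

The group $\Delta:={\rm Hom}(\pi_1(\bS),Z)$ acts on twisted local systems on $\bS_\cD$
through the projection $\bS_\cD\to\bS$.

\begin{definition}[\cite{FG3}]
Consider twisted local systems $\cL$ on $\bS_\cD$ which have a flat section $\beta_v$ of
the flag bundle over each $\widehat c_v$, and whose monodromy along $\widehat c_v$ is
unipotent for each marked point $v$. The space $\cD^*_{\G,\bS}$ parametrises the
$\Delta$-orbits of such pairs $(\cL,\beta)$.
\end{definition}

Restriction to $\bS$, followed by $\tG\to\G$, gives the projection to $\cX_{\G,\bS}$.

\paragraph{Remarks.}
1. The group $\Delta$ is the one used in \cite[Section 2.2]{FG3} and in \cite{A}. In
\cite[Section 2.1]{FG3} it is described as the group of all $\sigma$-invariant classes in
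$H^1(\bS_\cD,Z)$. That group can be larger, and need not preserve the $B_j$. For $SL_2$ and a
pair of pants every class is $\sigma$-invariant, and a class which is non-trivial on the
double of an edge $E$ changes the sign of $B_E$.

2. Take $\tG=SL_3$ and a pair of pants. The framed local systems which are trivial on both
halves form a family of dimension $2\cdot8+3\cdot3-8=17$, while
$\dim{\rm D}_{\G,\bS}=16$. So a statement about the generic point of $\cD^*_{\G,\bS}$ has to
refer to a particular component.

\subsection{The moduli space $\cD_{\G,\bS}$ and the folding map}\label{S2.3}

The group $\bG$ acts on the space $\cY$, see (\ref{GY}). The first projections $\bG\to\G$
and $\cY\to\cB$ turn a $(\bG,\cY)$-system into a point of $\cX_{\G,\bS}$.

\begin{definition}\label{DD}
The space $\cD_{\G,\bS}$ parametrises $(\bG,\cY)$-systems on $\bS$ with the following
property. If $[a_v,a_v^o]$ and $[a_w,a_w^o]$ are the sections at the ends of a boundary edge,
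transported along it to one point, then the pairs $(a_v,a_w)$ and $(a_v^o,a_w^o)$ are
generic, and
\begin{equation}\label{bc}
h(a_v^o,a_w^o)=h(a_v,a_w).
\end{equation}
\end{definition}

A pair $(\cL_+,\cL_-)$ of twisted local systems on $\bS$ defines an ordinary $\bG$-local
system on $\bS$, because $(s,s)=1$ in $\bG$. The bundle of non-zero tangent vectors to $\bS$
has fundamental group $\pi_1(\bS)\times\Z$, and $\pi_1(\bS)$ is free. Lifting the generators
one by one, we see that
\begin{equation}\label{lift}
\mbox{\it every $\bG$-local system lifts to a pair $(\cL_+,\cL_-)$, uniquely up to $\Delta$.}
\end{equation}
A flat section of the $\cY$-bundle amounts to framings of $\cL_+$ and $\cL_-$ together with
an isomorphism between their $H$-local systems of decorations. So Definition \ref{DD}
restates the spaces of gluing data of \cite[Definition 2.3]{FG3} and \cite{A}.

\paragraph{The folding map.}
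Given $(\cL,\beta)$, let $\cL_+$ and $\cL_-$ be the restrictions of $\cL$ and $\sigma^*\cL$
to $\bS$. Lift $\beta_v$ to a flat section $a$ of the decorated flag bundle. On a hole,
which $\sigma$ fixes pointwise, we do this locally. On a circle around a puncture we do it
globally, using that the monodromy is unipotent. Set
\begin{equation}\label{fold}
y_v:=[a,(\sigma^*a)\tau].
\end{equation}
This does not depend on $a$, so it is a flat section over the whole of $c_v$. We get a
$(\bG,\cY)$-system, the {\it folding} of $(\cL,\beta)$. It depends only on the $\Delta$-orbit.

\begin{theorem}\label{unfold}
Let $x\in\cX_{\G,\bS}$. Suppose that all $\mu_v$ are regular, and that the two flags at the
ends of each boundary edge are in generic position. Then folding is a bijection between
the fibers of $\cD^*_{\G,\bS}$ and $\cD_{\G,\bS}$ over $x$.
\end{theorem}

\begin{proof}
Take a $(\bG,\cY)$-system over $x$, with sections $y_v=[a_v,a_v^o]$. We look for all
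$(\cL,\beta)$ which fold to it. Since we work modulo $\Delta$, by (\ref{lift}) we may fix
the pair $(\cL_+,\cL_-)$.

The positive tangent vectors to $\gamma$ are fixed by $\sigma$. So over them $\cL$ gives an
isomorphism $g:\cL_+\to\cL_-$. Conversely, any such isomorphism glues $\cL_+$ and
$\sigma^*\cL_-$ into a twisted local system on $\bS_\cD$, since both have the central
monodromy $s=s^{-1}$ around a fiber.

The negative tangent vectors are also fixed by $\sigma$. The identification of $\cL_+$ with
$\cL_-$ over them becomes $sg$ when transported to the positive ones, because a half-turn
and its mirror image differ by a full turn. On a boundary edge running from $v$ to $w$, the
vector pointing away from $v$ is positive, and the one pointing away from $w$ is negative.
As $s\tau=\tau^{-1}$, formula (\ref{fold}) gives the conditions
\begin{eqnarray}
&ga_v\tau=a_v^o&\mbox{on a hole $v$},\label{e1}\\
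&ga_v\tau=a_v^o,\quad ga_w\tau^{-1}=a_w^o&\mbox{on a boundary edge from $v$ to $w$}.\label{e2}
\end{eqnarray}
These conditions are also sufficient. They say that $a_v$ and the mirror image of
$a_v^o\tau^{-1}$ agree on $\gamma$. So the underlying flags join into a framing $\beta_v$.
Around a puncture the decorated flags themselves join into a flat section, so the monodromy
is unipotent. It remains to solve for $g$ on each component of $\gamma$.

{\it Boundary edges.} By (\ref{Br}) and (\ref{tau}), the system (\ref{e2}) is solvable exactly
when the condition of Definition \ref{DD} holds, and then the solution is unique.

{\it Holes.} Trivialise the fibers of $\cL_+$ and $\cL_-$ at a point of the hole so that
$a_v\tau$ and $a_v^o$ both become the base point of $\tG/U$. Since $y_v$ is invariant under
the monodromy, the monodromies $m_\pm$ of $\cL_\pm$ lie in the same coset $\mu U$, where
$\mu\in H$ lifts $\mu_v$. A flat solution of (\ref{e1}) is an element
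$$
g\in U\quad\mbox{such that}\quad gm_+g^{-1}=m_-.
$$
Write $g$ as a product of root elements, and solve by induction on the height. In the
equation for a root $\alpha$, the $\alpha$-coordinate of $g$ appears linearly, with the
coefficient $\alpha(\mu)^{-1}-1\neq0$. All other unknowns in that equation have smaller
height. So there is exactly one solution.
\end{proof}

\section{Cluster coordinates on the folded double}\label{S3}

\subsection{The construction}

\paragraph{The $A$- and $X$-coordinates.}
A chart consists of an ideal triangulation and, in each triangle, a choice of a vertex and
a reduced word for $w_0$. Put ${\rm Conf}_n(\cA):=\tG\backslash\cA^n$. A function on it is
{\it homogeneous} if $H^n$ acts on it by a character. The following facts describe the
cluster structure of $\cX_{\G,\bS}$. They are proved in \cite[Sections 8--10]{FG1} for type
$A$, in \cite{Le} for the classical groups, and in \cite{GS} in general. None of them
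involves the double.

\begin{itemize}
\item[(C1)] Each triangle $t$ has regular homogeneous functions $A_i$, $i\in I_t$, which form
a rational coordinate system on ${\rm Conf}_3(\cA)$. For each side $(k,l)$ they include, up
to sign, the functions $\omega(h(a_k,a_l))$ for all fundamental weights $\omega$.

\item[(C2)] Let $I$ be the union of the sets $I_t$, where the indices of the same function on
the two sides of an edge are identified. Let $J\subset I$ be the set of indices which are
not on boundary edges. There are an exchange matrix $\varepsilon$ on $I$ and a rational
coordinate system $X_j$, $j\in J$, on $\cX_{\G,\bS}$.

\item[(C3)] Charts are connected by flips and by changes of the choices in one triangle.
Each such move is a sequence of mutations inside an $n$-gon, $n=4$ or $3$. A mutation at an
index $k$ interior to the $n$-gon changes the $X_j$ by (\ref{mutX}). It replaces $A_k$ by a
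homogeneous function $A_k'$ on ${\rm Conf}_n(\cA)$, and
\begin{equation}\label{ex}
A_kA_k'={\mathbb A}_k^++{\mathbb A}_k^-,\qquad X_k={\mathbb A}_k^+/{\mathbb A}_k^-.
\end{equation}
Here ${\mathbb A}_k^\pm$ are monomials in the functions $A_i$ of the $n$-gon. They become
$\prod_{i\in I}A_i^{\max(0,\pm\varepsilon_{ki})}$ when its indices are mapped to $I$.
\end{itemize}
As usual, (C3), and hence Claim 2, concerns triangulations without self-folded triangles.
The proof of Claim 1 does not need this restriction.

\paragraph{The $B$-coordinates.}
Let $A_i$ be a homogeneous function on ${\rm Conf}_n(\cA)$. For points $y_k=[a_k,a_k^o]$ of
$\cY$ set
\begin{equation}\label{B}
B_i(y_1,\ldots,y_n):=\frac{A_i(a_1^o,\ldots,a_n^o)}{A_i(a_1,\ldots,a_n)}.
\end{equation}
The characters of $H^n$ cancel, and so does any sign in the definition of $A_i$. So $B_i$ is
a $\bG$-invariant rational function on $\cY^n$. Applying this to the triangles, we get
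functions $B_i$, $i\in I$, on $\cD_{\G,\bS}$. They are defined on the entire fiber over a
generic point of $\cX_{\G,\bS}$. Condition (\ref{bc}) says that $B_i=1$ for $i\notin J$.

Pull these functions back to $\cD^*_{\G,\bS}$ by the folding map. To compute them there, one
decorates the flags at the vertices of a triangle, reads the decorations in the mirror
triangle and in the triangle itself, and divides the two values of $A_i$. This is the
definition in \cite[Section 4.1]{FG3}, with its sign convention made explicit by $\tau$.

Indeed, if $\chi_i$ is the character of $A_i$, then $\tau$ multiplies $B_i$ by
$\chi_i(\tau,\tau,\tau)$. Its square is $\chi_i(s,s,s)=1$, since $A_i$ is $\tG$-invariant.
In particular, $B_i$ is defined over $\Q$. The sign serves to make $B_i=1$ on boundary
edges. If there are no marked points, one may drop $\tau$ from (\ref{fold}) and (\ref{e1})
with no other change.

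\paragraph{Example.}
For $\tG=SL_2$ we have $\cA=\C^2-\{0\}$, and $\cY$ is the complement of two skew lines in
${\mathbb P}^3$. An edge $E$ carries the function $B_E=\det(a_1^o,a_2^o)/\det(a_1,a_2)$. Fact
(C1) says that three vectors are determined up to $SL_2$ by their three non-zero
determinants. The exchange relation in (\ref{ex}) is the Pl\"ucker relation.

\subsection{Proof of Theorem \ref{MT}}

By Lemma \ref{reg} and Theorem \ref{unfold}, it is enough to prove the two claims for the
space $\cD_{\G,\bS}$.

\paragraph{Proof of Claim 2.}
Consider one mutation in an $n$-gon, as in (C3). Only $B_k$ changes among the $B_i$. Write
the relation (\ref{ex}) for $a^o$ and for $a$, and divide the first by the second. Since
$B_i=1$ for $i\notin J$, we have
${\mathbb A}_k^\pm(a^o)={\mathbb B}_k^\pm\,{\mathbb A}_k^\pm(a)$, with ${\mathbb B}_k^\pm$ as in
the Appendix. Therefore
$$
B_kB_k'=\frac{{\mathbb B}_k^+{\mathbb A}_k^+(a)+{\mathbb B}_k^-{\mathbb A}_k^-(a)}
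{{\mathbb A}_k^+(a)+{\mathbb A}_k^-(a)}
=\frac{X_k{\mathbb B}_k^++{\mathbb B}_k^-}{1+X_k}.
$$
This is the mutation rule (\ref{mutB}).

\paragraph{Proof of Claim 1.}
Put $b_i=1$ for $i\notin J$. We must show that there is exactly one $(\bG,\cY)$-system over
$x$ with $B_i=b_i$ for all $i\in I$.

Describe $x$ by triples of flags $\beta^t$ and elements $g_E\in\G$, as in Section \ref{S2.1}.
Since $\bG\to\G$ is onto, any $(\bG,\cY)$-system over $x$ can be described by data
$(y^t,{\bf g}_E)$ which project exactly to $(\beta^t,g_E)$. We are still free to act on each
triangle by the kernel $1\times\tG$.

{\it Triangles.} Lift $\beta^t$ to a triple $a\in\cA^3$. Then $y^t=[a,a^o]$ for a unique
triple $a^o\in\cA^3$, and the conditions on it are
$$
A_i(a^o)=b_iA_i(a),\qquad i\in I_t.
$$
By (C1) there is exactly one solution modulo $\tG$, provided that the right hand side lies
in a certain dense open subset of $(\C^*)^{I_t}$. By homogeneity this subset can be taken
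$H^3$-invariant. So the proviso is an open condition on $(x,b)$. It holds for $b=1$ and
generic $x$, and hence for generic $(x,b)$. Thus $y^t$ exists, and is unique up to
$1\times\tG$. Fix it for every $t$.

{\it Edges.} Let $[a_1,a_1^o]$, $[a_2,a_2^o]$ be the pair on the first side of an internal
edge $E$. Lift $g_E$ to $\widetilde g\in\tG$. The pair on the second side is uniquely written
as $[\widetilde ga_1,a_1']$, $[\widetilde ga_2,a_2']$, and a lift ${\bf g}_E$ of $g_E$ is
uniquely written as $(\widetilde g,g^o)$. The condition on $g^o$ is
$$
g^o(a_1^o,a_2^o)=(a_1',a_2').
$$
The ratios (\ref{B}) attached to $E$ have the same non-zero values $b_i$ on both sides, and
the same denominators. So these two pairs are generic, and $h(a_1^o,a_2^o)=h(a_1',a_2')$.
By (\ref{Br}) there is exactly one $g^o$. This proves Claim 1.

\paragraph{End of the proof.}
The space $\cD^*_{\G,\bS}$ is the quotient of a variety of monodromies and flags by the group
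$\tG\times\Delta$. By Claim 1, the generic fiber of the map from this variety to
$\cX_{\G,\bS}\times(\C^*)^J$ is a single orbit. So exactly one component of $\cD^*_{\G,\bS}$
dominates $\cX_{\G,\bS}\times(\C^*)^J$, and an invariant rational function on it is constant
on generic fibers. In characteristic zero such a function comes from the base. By (C2) it
is then a rational function of $(X_j,B_j)$. So $(X_j,B_j)$ is a rational coordinate system on
this component.

Cluster transformations are birational. So by Claim 2 all charts give the same component
and the same map (\ref{map}). The mapping class group permutes the charts and commutes with
folding, so the map is equivariant. \qed

\medskip
The same argument makes $(X_j,B_j)$ a cluster atlas on the corresponding component of
$\cD_{\G,\bS}$, and folding a birational isomorphism between the two components.

\section{Appendix: The cluster symplectic double}

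We recall the definition from \cite{FG2}. Let $\varepsilon$ be a skew-symmetrisable integer
matrix indexed by $J$. Assign to it a torus with coordinates $(X_j,B_j)$, $j\in J$, and put
$$
{\mathbb B}_k^\pm:=\prod_{j\in J}B_j^{\max(0,\pm\varepsilon_{kj})}.
$$
The mutation at $k$ is the following birational map to the torus of the mutated matrix,
where $j\neq k$:
\begin{eqnarray}
X_k'=X_k^{-1},&\quad&
X_j'=X_j\bigl(1+X_k^{-{\rm sgn}(\varepsilon_{jk})}\bigr)^{-\varepsilon_{jk}},\label{mutX}\\
B_k'=\frac{X_k{\mathbb B}_k^++{\mathbb B}_k^-}{(1+X_k)B_k},&\quad&B_j'=B_j.\label{mutB}
\end{eqnarray}
A cluster transformation is a composition of mutations and relabellings. The cluster
symplectic double is glued from all the resulting tori by these maps. For the matrix in (C2),
restricted to $J$, it is ${\rm D}_{\G,\bS}$. It carries a symplectic form which lifts to a
class in $K_2$ \cite{FG2}. Theorem \ref{MT} transfers both to the moduli space.

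\begin{thebibliography}{FG3}

\bibitem[A]{A} D.G.L. Allegretti, {\it The cluster symplectic double and moduli spaces of
local systems}. arXiv:1509.01342.

\bibitem[Al]{Al} D. \'Alvarez, {\it Poisson groupoids and moduli spaces of flat bundles over
surfaces}. arXiv:2106.11078.

\bibitem[FG1]{FG1} V.V. Fock, A.B. Goncharov, {\it Moduli spaces of local systems and higher
Teichm\"uller theory}. Publ. Math. IH\'ES 103 (2006), 1--211.

\bibitem[FG2]{FG2} V.V. Fock, A.B. Goncharov, {\it The quantum dilogarithm and
representations of quantum cluster varieties}. Invent. Math. 175 (2009), 223--286.

\bibitem[FG3]{FG3} V.V. Fock, A.B. Goncharov, {\it Symplectic double for moduli spaces of
$\G$-local systems on surfaces}. arXiv:1410.3526.

\bibitem[GG]{GG} I.M. Gelfand, M.I. Graev, {\it Geometry of homogeneous spaces,
representations of groups in homogeneous spaces and related questions of integral
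geometry I}. Trudy Moskov. Mat. Obshch. 8 (1959), 321--390.

\bibitem[GS]{GS} A.B. Goncharov, L. Shen, {\it Quantum geometry of moduli spaces of local
systems and representation theory}. arXiv:1904.10491.

\bibitem[Le]{Le} I. Le, {\it Cluster structures on higher Teichm\"uller spaces for classical
groups}. Forum Math. Sigma 7 (2019), e13.

\end{thebibliography}

\end{document}
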